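\documentclass[12pt, reqno]{amsart}

\usepackage[body={6.3in,9.3in}]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\TP{\mathbb{TP}}

\theoremstyle{plain} \newtheorem{lem}{Lemma}
\theoremstyle{plain} \newtheorem{prop}[lem]{Proposition}
\theoremstyle{plain} \newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition} \newtheorem{ex}[lem]{Example}

\begin{document}

\title{Tropical Eigenvectors in Slack Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sturmfels and Tran showed that the cones of linearity of the tropical
eigenpair map are simplicial, are indexed by connected functions, and fail
to form a fan. We give a short proof, based on a maximum principle and a
dimension count. The same coordinates exhibit the cubes that arise for
skew-symmetric matrices.
\end{abstract}

\maketitle

\section{Introduction}

In the max-plus algebra, the eigenvalue equation $A \odot x = \lambda \odot x$
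for a real $n \times n$-matrix $A = (a_{ij})$ reads
\begin{equation}\label{eq:eig}
\max_{j \in [n]} \,(a_{ij} + x_j) \,=\, \lambda + x_i
\qquad \hbox{for all } i \in [n] = \{1,\ldots,n\}.
\end{equation}
Adding a constant to all coordinates of $x$ has no effect on (\ref{eq:eig}),
so we take $x$ in the vector space $\TP^{n-1} = \R^n/\R(1,\ldots,1)$.
A solution $(\lambda,x) \in \R \times \TP^{n-1}$ is an {\em eigenpair} of $A$.
Sturmfels and Tran \cite{ST} determined how eigenpairs depend on the matrix.
They begin with the following fact.

\begin{prop}\label{prop:generic}
There are finitely many disjoint open convex polyhedral cones in
$\R^{n \times n}$, with dense union, such that on each of them the eigenpair
is unique and is a linear function of the matrix.
\end{prop}

We say that a linear function $E : \R^{n \times n} \to \R \times \TP^{n-1}$
{\em represents the eigenpair map} on a nonempty open set $U$ if $E(A)$ is an
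eigenpair of $A$ for all $A \in U$. A {\em region of linearity} is a maximal
open set on which some linear function does so. A function
$\phi : [n] \to [n]$ is {\em connected} if the edges $i \to \phi(i)$, with
their directions ignored, form a connected graph on $[n]$. The purpose of this
note is to give a simple proof of the main theorem of \cite{ST}:

\begin{thm}\label{thm:main}
The regions of linearity are disjoint open cones $\Omega_\phi$, one for each
connected function $\phi : [n] \to [n]$, and each is linearly isomorphic to
$\R^n \times \R_{>0}^{n(n-1)}$. Each cone has a unique representing linear
function, and different cones have different functions. The number of cones is
\begin{equation}\label{eq:count}
\sum_{k=1}^n \frac{n!}{(n-k)!} \cdot n^{n-k-1}.
\end{equation}
If $n \geq 3$ then their closures do not form a fan: two of them intersect
in a non-face.
\end{thm}

The proof in \cite{ST} starts from the normal fan of the cycle polytope and the
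critical-graph criterion for uniqueness of eigenvectors. It refines that fan
by comparing longest paths, realizes each $\phi$ by induction, and then shows
that $n(n-1)$ of the path inequalities imply all others. Tran \cite{Tran}
later refined the decomposition to a polytopal fan. Akian, Gaubert and Hochart
\cite{AGH} extended generic uniqueness to stochastic games by nonlinear
Perron--Frobenius theory. The closest later work we know is that of Loff and
Skomra \cite{LS1, LS2} on two-player mean-payoff games. They compute the value
and bias of a pair of policies as linear functions of the weights, and use
these to cut out open cones analogous to the $\Omega_\phi$.

We go in the opposite direction, and write the matrix as a linear function of
its eigenpair and the slacks in (\ref{eq:eig}). Each cone is then the image of
an orthant from the outset, and a single uniqueness lemma shows that the
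parametrization is invertible. No formula for the eigenpair is needed, and
there are no redundant inequalities to remove. From tropical linear algebra we
use only that an eigenpair exists, and we include the short proof.

The ingredients are familiar. Rescaling a matrix by an eigenvector is standard
\cite{butkovic}, and our slack matrix appears, up to sign, in
\cite[Lemma 5]{ST}, where it is used to restate the description of the cones
already obtained. The functions $\phi$ are the policies of Howard's algorithm
\cite{CCGMQ}. Rewards of discounted decision processes are parametrized by
values and slacks in \cite{MRCR}. Our uniqueness lemma adapts the usual maximum
principle for Markov chains. The contribution here is that these ingredients,
taken in this order, give the whole theorem.

Section \ref{sec:slack} proves Proposition \ref{prop:generic} and all of
Theorem \ref{thm:main} except its last sentence. That sentence is proved in
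Section \ref{sec:fan}, by one example that works for every $n \geq 3$.
Section~\ref{sec:skew}, which is not needed for the main theorem, applies the
method to skew-symmetric matrices.

\section{Eigenpairs and Slack Matrices}\label{sec:slack}

We begin with the classical existence statement and its usual proof
\cite{butkovic, CG}.

\begin{lem}\label{lem:exists}
Every matrix $A \in \R^{n \times n}$ has an eigenpair.
\end{lem}

\begin{proof}
Let $\lambda$ be the largest mean of the entries $a_{ij}$ along a directed
cycle on $[n]$, loops included. Give the edge $i \to j$ the weight
$a_{ij} - \lambda$. No cycle has positive weight, and some vertex $r$ lies on a
cycle of weight zero. Hence there is a largest weight $x_i$ of a walk from $i$
to $r$, and it is attained by a walk with at least one edge, even for $i = r$.
Splitting off the first edge gives $x_i = \max_j (a_{ij} - \lambda + x_j)$.
\end{proof}

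The {\em slack matrix} of $A$ at any pair $(\lambda,x)$ is the matrix $S$ with
entries $s_{ij} = \lambda + x_i - x_j - a_{ij}$. Equation (\ref{eq:eig}) says
that $S$ is nonnegative and has a zero in every row. We record one zero in each
row by a function $\phi : [n] \to [n]$, not necessarily connected. Let $Z_\phi$
be the space of matrices $S$ with $s_{i\phi(i)} = 0$ for all $i$. Call
$S \in Z_\phi$ {\em strict} if its other $n(n-1)$ entries are positive.
Solving for $A$ gives the linear map
\[
T_\phi \,:\, \R \times \TP^{n-1} \times Z_\phi \,\to\, \R^{n \times n}, \qquad
(\lambda, x, S) \,\mapsto\, (\lambda + x_i - x_j - s_{ij})_{i,j \in [n]}.
\]
Its source has dimension $1 + (n-1) + n(n-1) = n^2$, the same as its target.
We set
\[
K_\phi \,=\, \{\, T_\phi(\lambda,x,S) : S \geq 0 \,\}
\quad \hbox{and} \quad
\Omega_\phi \,=\, \{\, T_\phi(\lambda,x,S) : S \hbox{ is strict} \,\}.
\]
By Lemma \ref{lem:exists}, the $n^n$ cones $K_\phi$ cover $\R^{n \times n}$.

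Iterating $\phi$ from any vertex $i$ leads to a cycle, and $i$ and $\phi(i)$
lead to the same cycle. So, if $\phi$ is connected, then all vertices lead to
one and the same cycle. This gives the key lemma.

\begin{lem}\label{lem:max}
Let $\phi$ be connected and $A = T_\phi(\lambda,x,S)$ with $S$ strict. Then
$(\lambda,x)$ is the only eigenpair of $A$.
\end{lem}

\begin{proof}
Write an arbitrary eigenpair of $A$ as $(\lambda + \mu, x + y)$. Then
(\ref{eq:eig}) becomes
\begin{equation}\label{eq:reduced}
\mu + y_i \,=\, \max_{j \in [n]} \, (y_j - s_{ij})
\qquad \hbox{for all } i \in [n].
\end{equation}
Let $m$ and $M$ be the smallest and largest coordinates of $y$. The right side
of (\ref{eq:reduced}) lies between $y_{\phi(i)} \geq m$ and $M$. Taking
$y_i = m$ gives $\mu \geq 0$, and taking $y_i = M$ gives $\mu \leq 0$. So
$\mu = 0$.

If $y_i = m$ then $y_{\phi(i)} = m$, because $y_{\phi(i)} \leq y_i$. If
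$y_i = M$ then $y_{\phi(i)} = M$, because every term with $j \neq \phi(i)$ in
(\ref{eq:reduced}) is less than $M$. Thus both values are carried along $\phi$
to its cycle. Hence $m = M$, and $y$ is zero in $\TP^{n-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Let $\phi$ be connected. By Lemma \ref{lem:max}, a matrix $A \in \Omega_\phi$
determines $(\lambda,x)$, hence $S$, and hence $\phi$, which is the set of
zeros of $S$. So the cones $\Omega_\phi$ for connected $\phi$ are disjoint.
Moreover, the linear map $T_\phi$ is injective on a nonempty open set, so it is
injective, and by the dimension count it is an isomorphism. Therefore
\begin{equation}\label{eq:orthant}
\Omega_\phi \,\simeq\, \R^n \times \R_{>0}^{n(n-1)}
\quad \hbox{is the interior of} \quad
K_\phi \,\simeq\, \R^n \times \R_{\geq 0}^{n(n-1)}.
\end{equation}
The unique eigenpair of $A \in \Omega_\phi$ is $E_\phi(A)$, where $E_\phi$ is
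the $(\lambda,x)$-part of the linear map $T_\phi^{-1}$.

If $\phi$ is not connected, let $x$ be the indicator vector of one component.
Then $S = (x_i - x_j)$ lies in $Z_\phi$, and $(0,x,S)$ is a nonzero element of
the kernel of $T_\phi$. So $K_\phi$ lies in a hyperplane. Since the $K_\phi$
cover $\R^{n \times n}$, every matrix lies in one of the open cones
(\ref{eq:orthant}), on one of their facets, or in one of these finitely many
hyperplanes. Hence the union of the open cones is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $E$ represents the eigenpair map on $U$. By density, $U$ meets
$\Omega_\phi$ for some connected $\phi$. By Lemma \ref{lem:max}, the linear
functions $E$ and $E_\phi$ agree on the open set $U \cap \Omega_\phi$, so
$E = E_\phi$. For any $A \in U$, the triple $T_\phi^{-1}(A)$ therefore consists
of an eigenpair and its slack matrix, which is nonnegative. Thus
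$U \subseteq K_\phi$, and $U \subseteq \Omega_\phi$ because $U$ is open.

It follows that the disjoint cones (\ref{eq:orthant}) are exactly the regions
of linearity, and that $E_\phi$ is the only linear function representing the
eigenpair map on $\Omega_\phi$. If $E_\phi = E_\psi$ then we may take
$U = \Omega_\phi \cup \Omega_\psi$, and this forces $\phi = \psi$.

The count of connected functions is classical \cite{Katz}. Such a function
consists of a directed cycle, of some length $k$, and a forest on $[n]$ with
$k$ trees rooted at the vertices of the cycle. There are $n!/(k \, (n-k)!)$
cycles of length $k$. By Cayley's formula \cite{Takacs}, there are
$k \, n^{n-k-1}$ forests on $[n]$ with $k$ prescribed roots. Multiplying and
summing over $k$ gives (\ref{eq:count}). The assertion about fans is proved in
Example \ref{ex:nonfan}.
\end{proof}

\section{Constant Functions and an Intersection That Is Not a Face}
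\label{sec:fan}

The constant functions are connected, and their cones are easy to write down.

\begin{ex}\label{ex:constant}
Let $\phi(i) = r$ for all $i$, and write $K_r$ for $K_\phi$. The equations
$s_{ir} = 0$ say that $\lambda = a_{rr}$ and that $x$ is the $r$-th column of
$A$. So the closed cone $K_r$ is defined by
\begin{equation}\label{eq:star}
a_{ij} + a_{jr} \,\leq\, a_{ir} + a_{rr}
\qquad \hbox{for all } i \in [n] \hbox{ and } j \neq r.
\end{equation}
The ordinary identity matrix $I$ lies in every $K_r$: the left side of
(\ref{eq:star}) is then at most $1$, and the right side is at least $1$. \qed
\end{ex}

A face of a convex cone that contains an interior point of a line segment in
that cone must contain the whole segment. We use this to finish the proof of
Theorem \ref{thm:main}.

\begin{ex}[$n \geq 3$]\label{ex:nonfan}
Let $A_t$ be obtained from $I$ by setting $a_{32} = t$. For $r = 1$, this entry
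occurs in only one of the inequalities (\ref{eq:star}), namely
$a_{32} + a_{21} \leq a_{31} + a_{11}$, which reads $t \leq 1$. So $K_1$
contains the segment from $A_{-2}$ to $A_1$. Its interior point $A_0 = I$ lies
in $K_1 \cap K_2$. But $A_{-2}$ is not in $K_2$, since it violates
$a_{31} + a_{12} \leq a_{32} + a_{22}$. Hence $K_1 \cap K_2$ is not a face
of $K_1$. \qed
\end{ex}

\section{Cubes in the Skew-Symmetric Case}\label{sec:skew}

Pairwise comparison data \cite{ED} lead to the space $\wedge_2 \R^n$ of
matrices with $A = -A^T$. Regions of linearity in this space are defined as
before, using its relatively open sets. Following \cite{ST}, a {\em kite} is a
connected function whose cycle has length at least three. Slack coordinates
also give a direct proof of \cite[Theorem 8]{ST}, which we state as follows.

\begin{thm}\label{thm:skew}
Let $n \geq 3$ and $d = \binom{n}{2} - n$. The regions of linearity in
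$\wedge_2 \R^n$ are the cones $\Omega_\phi \cap \wedge_2 \R^n$ for kites
$\phi$, and their linear functions are unique and distinct. Each is linearly
isomorphic to the product of $\R^{n-1}$ with the open cone over a
$d$-dimensional cube. If $n \geq 6$ then their closures do not form a fan.
\end{thm}

\begin{proof}
The matrix $T_\phi(\lambda,x,S)$ is skew-symmetric if and only if
\begin{equation}\label{eq:skew}
s_{ij} + s_{ji} \,=\, 2\lambda \qquad \hbox{for all } i,j \in [n].
\end{equation}
If $\phi$ has a cycle of length one or two, then (\ref{eq:skew}) and $S \geq 0$
force $\lambda = 0$ and $S = 0$. So $K_\phi \cap \wedge_2 \R^n$ has dimension
$n-1 < \binom{n}{2}$.

For all other $\phi$, the $n$ pairs $\{i,\phi(i)\}$ are distinct two-element
sets. Equation (\ref{eq:skew}) gives $s_{\phi(i)i} = 2\lambda$ and
$s_{ii} = \lambda$, and it leaves one free coordinate $s_{ij}$ for each of the
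$d$ remaining pairs $i < j$. Its solutions $(\lambda,x,S)$ thus form a space of
dimension $n + d = \binom{n}{2}$, and $S$ is strict exactly when
\[
\lambda > 0 \quad \hbox{and} \quad 0 < s_{ij} < 2\lambda
\quad \hbox{for these $d$ pairs}.
\]
If $\phi$ is a kite, then $T_\phi$ is an isomorphism, and we obtain the
asserted cone. It is the relative interior of $K_\phi \cap \wedge_2 \R^n$.
If $\phi$ is not connected, then the solution space meets the kernel of
$T_\phi$ nontrivially, so $K_\phi \cap \wedge_2 \R^n$ is again
lower-dimensional. Hence the cones of kites have dense union, and the first two
paragraphs of the proof of Theorem \ref{thm:main} apply inside $\wedge_2 \R^n$.

Now let $n \geq 6$. Consider the kites that send every $k > 6$ to $1$ and are
otherwise given by
\[
\phi \,:\,\, 5 \to 6 \to 4 \to 1 \to 2 \to 3 \to 1, \qquad
\psi \,:\,\, 1 \to 2 \to 3 \to 4 \to 5 \to 6 \to 4.
\]
Let $B_t$ be the skew-symmetric matrix with $b_{i\phi(i)} = 1$ for all $i$,
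$b_{45} = 1$, $b_{52} = t$, and zeros on all other pairs. We have
$E_\phi(B_t) = (1,0)$, with slacks $1 - b_{ij}$, so $B_t \in K_\phi$ for
$-1 \leq t \leq 1$. Also $E_\psi(B_t) = (1,x)$, where $x$ is the indicator
vector of $J = \{4,5,6\}$. Here the slacks are $1 - b_{ij}$ within $J$ and
within its complement, while $s_{ij} = 2 - b_{ij}$ and $s_{ji} = b_{ij}$ for
$i \in J$ and $j \notin J$. So $B_t \in K_\psi$ exactly when $0 \leq t \leq 2$.
Thus $K_\psi$ contains the midpoint $B_0$ of a segment in
$K_\phi \cap \wedge_2 \R^n$, but not its endpoint $B_{-1}$. The two closed
cones therefore intersect in a non-face.
\end{proof}

We close by noting that Section \ref{sec:slack} makes little use of the
complete graph. Suppose that the entries of $A$ are $-\infty$ outside a fixed
strongly connected digraph $G$ with $n \geq 2$ vertices and $N$ edges. Indexing
the slacks by the edges of $G$, the same arguments give one region
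$\R^n \times \R_{>0}^{N-n}$ for each connected function contained in $G$.
For which digraphs $G$ do the closures of these regions form a fan?

\end{document}
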